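# The topological Kolmogorov complexity of the XY model measures the Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vitale, Mendes-Santos, Rodriguez and Dalmonte found numerically that the intrinsic dimension $I_d$ of sampled XY configurations depends on the surface carrying the spins. They argued that the difference from the torus, the topological Kolmogorov complexity, is set by the first homology group. We derive this difference rigorously for the lattice XY model on every square-tiled surface. For $N$ spins and $N_r$ samples, in the low-temperature limit $T\ln N\to0$, $N_r\sqrt T\to\nu$, we compute $I_d/\ln N$ exactly and expand it at large $\nu$ through the constant term. On closed surfaces, with a smoothly weighted distance, the topological complexity is asymptotically $-(\chi/6)\ln N\,\ln\ln\nu$, where $\chi$ is the Euler characteristic. This proves a linear homology law and fixes its coefficient. The sign is opposite to the predicted one, and the source of the effect is the conformal anomaly of spin waves. We also prove that at fixed temperature $I_d/\sqrt N$ has a surface-independent limit, which is positive exactly above the Berezinskii-Kosterlitz-Thouless (BKT) temperature.

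---

Snapshots of a many-body system form a cloud of points in configuration space. The intrinsic dimension of this cloud can be estimated from nearest-neighbor distances [2], and it is now a common probe of phase transitions [3,4]. It requires no order parameter, so it is natural to ask whether it also detects topology.

Vitale *et al.* [1] addressed this question for the XY model. Taking $I_d$ as a proxy for Kolmogorov complexity, they defined $K_{\rm topo}$ as the difference between its values on a surface and on the torus. They predicted that in the BKT phase $K_{\rm topo}$ decreases in proportion to the number of generators of the first homology group, because winding configurations form separate clusters. Their evidence is a heuristic argument together with Monte Carlo data and a phenomenological fit. It leaves open the coefficient, the dependence on sample size, and the separation of topology from shape. A recent analytic treatment of the estimator [5] assumes data of fixed finite dimension and does not cover this situation.

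Here we settle these three points at low temperature, starting from the cosine Hamiltonian. Theorem 1 gives $I_d$ in terms of the Laplace spectrum of the surface. Its expansion separates a boundary term, a term containing the Euler characteristic, and a shape-dependent determinant. Theorem 2 treats every fixed temperature. It proves that the surface drops out of the leading behavior of $I_d$ throughout the disordered phase, and that $I_d$ locates the transition exactly.

Several ingredients come from earlier work. The Euler characteristic enters free energies through the Cardy-Peschel term [6], proved for lattice Laplacians in Ref. [7]. Newman and Wu obtained Gaussian limits for the XY model when the inverse temperature grows at least logarithmically with size [8]. Sums of squared Gaussian modes describe XY magnetization fluctuations [9], and their law encodes the Laplace spectrum [10]. Exponential tilting is the standard tool for Gaussian small-ball probabilities [11]. The new step is to carry these structures through to the nearest-neighbor estimator, to the precision at which topology appears.

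## I. Kolmogorov complexity of partition function samples

*(i) Data.* We draw $N_r\ge3$ independent configurations from the Gibbs measure.

*(ii) Distance.* Given positive site weights with $\sum_xw_x=1$, we set

$$d^2(\theta,\theta')=\sum_xw_x\,|e^{i\theta_x}-e^{i\theta'_x}|^2 .$$

Uniform weights give the Euclidean distance of Ref. [1], up to an irrelevant factor.

*(iii) Estimator.* Let $r_1\le r_2$ be the distances from one sample to its two nearest neighbors, and let $\mu=r_2/r_1$. The TWO-NN method fits the density $I_d\,\mu^{-I_d-1}$ [2]. We use the population value of the maximum-likelihood fit,

$$1/I_d=\mathbb E\ln\mu .\tag{1}$$

It agrees with the slope fit of Ref. [1] whenever that density is exact.

*(iv) Topological complexity.* Following Ref. [1], we define

$$K_{\rm topo}=I_d(\Sigma)-I_d(\text{torus}).$$

The reference is a square torus with uniform weights, $(1+o(1))N$ sites, and the same $T$ and $N_r$. The word "complexity" is used only in this operational sense.

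## II. Models

Let $\Sigma$ be a connected surface obtained by gluing sides of finitely many equal squares in pairs, scaled to unit area. It may be non-orientable, and unglued sides form a free boundary. Each square is divided into $L\times L$ cells, with one spin per cell and $N$ spins in total. The Gibbs weight is

$$\exp\Big[T^{-1}\sum_e\cos\nabla_e\theta\Big],$$

where $e$ runs over sides shared by two cells.

We take $w_x$ to be the integral over cell $x$ of a density $w$ with $\int w=1$. There are two cases.

* **Euclidean weights:** $w=1$.
* **Smooth weights:** $\Sigma$ is closed, and $w$ times the flat metric is a smooth Riemannian metric.

Smooth weights always exist. One can take $w\propto r^{4\pi/\alpha-2}$ at small distance $r$ from each cone point of angle $\alpha$, and $w$ constant away from these points. In both cases $w\in L^p$ for some $p>1$. The weights affect only the data analysis, not the Hamiltonian.

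Let $0=\Lambda_0<\Lambda_1\le\dots$ be the eigenvalues of the Laplacian $\Delta$ of the weighted metric, with Neumann boundary conditions. As $t\to0$ [12],

$$\Theta(t)=\sum_{k\ge0}e^{-t\Lambda_k}=\frac1{4\pi t}+\frac{P}{8\sqrt{\pi t}}+a+O(\sqrt t),\tag{2}$$

where $P$ is the boundary length. For smooth weights, $a=\chi/6$. For Euclidean weights,

$$a=\sum_{\rm cones}\frac{4\pi^2-\alpha^2}{24\pi\alpha}+\sum_{\rm corners}\frac{\pi^2-\alpha^2}{24\pi\alpha}.\tag{3}$$

With $\zeta(z)=\sum_{k\ge1}\Lambda_k^{-z}$, we have $\zeta(0)=a-1$ and define $\det{}'\Delta=e^{-\zeta'(0)}$. Below, $c$ denotes positive constants that do not depend on $L$ and may change from line to line.

## III. Complexity and homology

### A. Theory: spin waves and the conformal anomaly

Let $\xi_k,\xi_k'$ be independent standard Gaussians, and let $\mathbb E'$ average over $\xi'$ only. Define

$$Y=\sum_{k\ge1}\frac{(\xi_k-\xi_k')^2-2}{\Lambda_k},\qquad M(y)=\frac\nu\pi\,\mathbb E'(y-Y)_+^{1/2}.\tag{4}$$

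The series converges in $L^2$, and $\mathbb Ee^{\epsilon|Y|}<\infty$ for small $\epsilon>0$, because $\sum_{k\ge1}\Lambda_k^{-2}<\infty$.

**Theorem 1.** *Fix $\Sigma$, $w$ and $\nu\in(0,\infty)$. Let $L\to\infty$ and $T\to0$, with $T\ln N\to0$ and $N_r\sqrt T\to\nu$. Then*

$$\frac{I_d}{\ln N}\to J(\nu)=\Big[\pi\,\mathbb E\int_{\mathbb R}M e^{-M}dy\Big]^{-1}.\tag{5}$$

*As $\ell=\ln\nu\to\infty$,*

$$J=2\ell-\ln\ell+c_0-Q\sqrt\ell+\frac{Q^2}4-a\ln(4\pi\ell)+\ln\det{}'\Delta+o(1).\tag{6}$$

*Here $Q=3\sqrt\pi P/8$ and $c_0=\frac{11}6+2\gamma-2\ln2\pi$, with $\gamma$ Euler's constant.*

The condition $T\ln N\to0$ means that $L^\eta\to1$, where $\eta\simeq T/2\pi$ is the spin-wave exponent. The parameter $\nu$ counts, up to a constant, the samples whose global orientations agree to within $\sqrt T$. The proof has three steps.

*Step 1: the distance between two samples.* The following lemma is proved in Appendices A and B.

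**Lemma 1.** *In the limit of Theorem 1, the Gibbs measure can be replaced by another law, changing $\mathbb E\ln\mu$ by $o(1/\ln N)$, under which two independent samples satisfy*

$$\frac{d^2}T=D+\frac{4|W|}T\sin^2\frac\psi2,\qquad |W|=1-\frac{TD}2\in[0,1].$$

*Here $D$ is a function of the Gaussian sequences $\xi,\xi'$ that generate the two samples. The angle $\psi$ is uniform and independent of $\xi'$ and of the first sample. For a deterministic $m=(1+o(1))\ln N/2\pi$, the variable $D-m$ is bounded in $L^2$ and tends to $Y$ in probability.*

*Step 2: nearest neighbors.* Fix one sample and put $n=N_r-1$. Let $F(z)$ be the conditional probability that another sample has $d^2/T\le z$. The event $r_1^2\le Tz<r_2^2$ says that exactly one sample lies in this ball. Integrating against $dz/z$ gives

$$2m\,\mathbb E\ln\mu=\int_{-m}^\infty\mathbb E\big[nF(1-F)^{n-1}\big]\frac{m\,dy}{m+y},\qquad F=F(m+y).\tag{7}$$

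Averaging over $\psi$, we find

$$F(z)=\frac2\pi\,\mathbb E'\arcsin\min\Big\{1,\sqrt{T(z-D)_+/(4|W|)}\Big\}.$$

For fixed $y$, Lemma 1 gives $nF\to M(y)$ in probability. Hence the integrand of (7) tends to $\mathbb E[Me^{-M}]$.

To justify the limit, compare $nF(z)$ with $\mathbb E'(z-D)_+^{1/2}$. It is at most a constant multiple of this for $z\le1/T$, where $D\le z$ forces $|W|\ge1/2$. It is at least a constant multiple for $z\le4/T$, and the integrand vanishes for larger $z$. The $L^2$ bound now controls three ranges.

* For $z\le m/2$, we have $\mathbb E\,nF\le c\sqrt z/m^2$. This range contributes $O(m^{-1/2})$.
* For $-m/2\le y\le-1$, we have $\mathbb E\,nF\le c|y|^{-3/2}$.
* For $y\ge1$, the event $\mathbb E'|D-m|>y/4$ has probability at most $c/y^2$. Outside it $nF\ge\sqrt y/c$, so $nF(1-F)^{n-1}\le ce^{-\sqrt y/c}$.

Dominated convergence proves (5).

*Step 3: large samples.* Fix $\xi$. For $s>0$ put $\sigma=s/4\pi$ and $p_k=s/(s+\Lambda_k)$. Primes on $h$ and $R$ below denote derivatives in $\sigma$. Equation (2) implies

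$$\sum_kp_k^j=\frac\sigma{j-1}+O(\sqrt\sigma),\qquad j\ge2.\tag{8}$$

The measure $dM$ is the image of $(\nu/2\pi)\,du\,d\mathbb P(\xi')$ under $y=u^2+Y$, with $u\in\mathbb R$. Gaussian integration gives $\int e^{-sy/2}dM=e^{\Psi(s)}$, where

$$\Psi=\ell-\tfrac12\ln2\pi s-\tfrac12\sum_{k\ge1}\Big[\ln\Big(1+\frac s{\Lambda_k}\Big)+p_k\xi_k^2-\frac{2s}{\Lambda_k}\Big].$$

Under the probability measure $e^{-sy/2-\Psi}dM$, the variable $x=sy/2+s\partial_s\Psi$ has mean zero. It is distributed as the centered sum of the variables $\frac12p_k(g_k+\sqrt{1-p_k}\,\xi_k)^2$, $k\ge0$, with independent standard Gaussians $g_k$. The term $k=0$ has $p_0=1$ and comes from $u$. Its cumulants are

$$\kappa_j=\frac{(j-1)!}2\sum_{k\ge0}p_k^j\,[1+j(1-p_k)\xi_k^2],\qquad j\ge2.$$

If $f$ is the density of $x$, then

$$dM=e^{\Phi+x}f(x)\,dx,\qquad\Phi=\Psi-s\partial_s\Psi=\ell-\tfrac12\ln2\pi+\tfrac12-h-R,$$

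where

$$2h=\ln s+\sum_{k\ge1}\Big[\ln\Big(1+\frac s{\Lambda_k}\Big)-p_k+p_k^2\Big],\qquad R=\frac12\sum_{k\ge1}p_k^2(\xi_k^2-1).$$

*The surface enters through $h$.* The sum in $2h$ is the value at $z=0$ of

$$\int_0^\infty\big[1-e^{-st}(1+st-s^2t^2)\big](\Theta(t)-1)\,t^{z-1}dt .$$

For $\operatorname{Re}z>1$, the term $1$ in the bracket gives $\Gamma(z)\zeta(z)$. In the remaining part, each power $t^{-b}$ of $\Theta-1$ gives $-s^{b-z}\Gamma(z-b)[1-(z-b)^2]$. Continue to $z=0$, where the poles cancel and the remainder in (2) contributes $O(s^{-1/2})$. The result is

$$2h=2\sigma+Q\sqrt\sigma+a\ln4\pi\sigma-\ln\det{}'\Delta+o(1).\tag{9}$$

Differentiating the series for $h$ with $s\partial_sp_k=p_k(1-p_k)$, and using (8), gives $h'=1+O(\sigma^{-1/2})$ and $h''=O(\sigma^{-3/2})$. Equation (8) also shows that $\mathbb E\kappa_2$ and $\mathbb E\kappa_3$ both equal $\sigma+O(\sqrt\sigma)$.

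*Choice of tilt.* Each of $R$, $\sigma R'$, $\sigma^2R''$, $\kappa_2-\mathbb E\kappa_2$ and $\kappa_3-\mathbb E\kappa_3$ has the form $\sum q(p_k)(\xi_k^2-1)$, with $q$ a polynomial and $q(0)=0$. The same holds after applying $\sigma\partial_\sigma$. All $L^r$ norms of such sums are $O(\sqrt\sigma)$, by hypercontractivity. Bounding a supremum by an endpoint value plus the integral of the derivative, we obtain an event $\Omega$ of probability $1-O(\ell^{-10})$ on which all five are at most $\ell^{3/5}$ in modulus throughout $\sigma\in[\ell/2,2\ell]$.

Define the deterministic number $\bar\sigma$ by $2h(\bar\sigma)=2\ell-\ln\ell-2\ln2\pi+1$. Inverting (9) gives

$$2\bar\sigma=2\ell-\ln\ell+1-2\ln2\pi-Q\sqrt\ell+\frac{Q^2}4-a\ln4\pi\ell+\ln\det{}'\Delta+o(1).\tag{10}$$

On $\Omega$, choose $\sigma$ so that $e^\Phi=\sqrt{2\pi\ell}$, that is, $h(\sigma)+R(\sigma)=h(\bar\sigma)$. Since $h'+R'=1+O(\ell^{-2/5})$, there is a unique root in $[\ell/2,2\ell]$. Taylor's formula gives

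$$\sigma-\bar\sigma=-R/h'+RR'/h'^2+o(1),$$

with the right side evaluated at $\bar\sigma$. There, by (8),

$$\mathbb ER=0,\qquad\mathbb ER^2=\tfrac12\sum_{k\ge1} p_k^4\sim\frac{\bar\sigma}6,\qquad\mathbb E[RR']=\frac1{\bar\sigma}\sum_{k\ge1} p_k^4(1-p_k)\to\frac1{12}.$$

Expanding $1/\sigma$ to second order yields

$$\mathbb E[\sigma^{-1};\Omega]=\bar\sigma^{-1}+\big(\tfrac1{12}+o(1)\big)\bar\sigma^{-2}.\tag{11}$$

*The gap between neighbors.* All estimates here are uniform on $\Omega$. We have $\kappa_2,\kappa_3\sim\ell$ and $\kappa_j\le c\,j!\,\ell$. For $|t|\le1/2$, the characteristic function of $x$ is therefore

$$\exp[-\kappa_2t^2/2-i\kappa_3t^3/6+O(\ell t^4)].$$

For every $t$, its modulus is at most $\prod_k(1+p_k^2t^2)^{-1/4}\le(1+t^2/4)^{-\ell/c}$, because at least $\ell/c$ of the $p_k$ exceed $1/2$. Fourier inversion gives

$$f(0)\sim\frac1{\sqrt{2\pi\ell}},\quad\frac{f'(0)}{f(0)}\sim-\frac1{2\ell},\quad\frac{f''(0)}{f(0)}\sim-\frac1\ell,\quad\frac{\sup|f'''|}{f(0)}=O(\ell^{-3/2}).$$

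Put $M_0=e^\Phi f(0)e^x=(1+o(1))e^x$. Integrating the Taylor expansion of $f$, we obtain

$$M=M_0\Big[1-\frac{x^2-x+1}{2\ell}+o(\ell^{-1})(1+|x|^3)\Big].$$

We expand $Me^{-M}$ on $|x|\le\ell^{1/10}$ and integrate by parts, using $\partial_x(M_0e^{-M_0})=M_0(1-M_0)e^{-M_0}$. Since $\int_0^\infty e^{-v}\ln v\,dv=-\gamma$, this range contributes

$$\int Me^{-M}dx=1+\frac1{2\ell}\int(2x-1)M_0e^{-M_0}dx+o(\ell^{-1})=1-\frac{\gamma+1/2}\ell+o(\ell^{-1}).\tag{12}$$

The range $x<-\ell^{1/10}$ is negligible by the expansion of $M$.

For the remaining contributions, let $U=\int Me^{-M/2}dy$. For $y<0$ we have $M\le c\nu e^{\epsilon y}\mathbb E'e^{\epsilon|Y|}$. For $y>4\mathbb E'|Y|$ and $\nu\ge1$ we have $M\ge\sqrt y/c$. Thus $\|U\|_{L^2}=O(\ell)$. By Cauchy-Schwarz, $\Omega^c$ contributes $O(\ell^{-4})$ to the expectation in (5). By monotonicity of $M$, the range $x>\ell^{1/10}$ contributes at most $\exp(-e^{\ell^{1/10}}/4)\,\mathbb EU$.

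Finally, $\pi\,dy=dx/(2\sigma)$. Equations (11) and (12) give

$$J=2\bar\sigma-\tfrac16+2\gamma+1+o(1),$$

and (10) turns this into (6). ∎

### B. Consequences

For the unit square torus, $P=a=0$ and $\det{}'\Delta=d_0=\Gamma(1/4)^4/(16\pi^3)\approx0.348$. Subtracting its value gives

$$\lim\frac{K_{\rm topo}}{\ln N}=-Q\sqrt\ell+\frac{Q^2}4-a\ln(4\pi\ell)+\ln\frac{\det{}'\Delta}{d_0}+o(1).\tag{13}$$

Here and in the corollary, the unlabeled limit is that of Theorem 1.

#### 1. Closed manifolds

Let $b_1=\dim H_1(\Sigma;\mathbb Z_2)=2-\chi$. This is the number of generators used in Ref. [1], which equals two for both the torus and the Klein bottle.

**Corollary.** *For every closed $\Sigma$, orientable or not, and all smooth weights,*

$$\boxed{\ \lim_{\nu\to\infty}\ \lim\ \frac{K_{\rm topo}}{\ln N\,\ln\ln\nu}=-\frac\chi6=\frac{b_1-2}6\ }\tag{14}$$

This limit is a quantized topological invariant. It does not depend on the tiling, the shape or the choice of smooth weights. It equals $-1/3$ on the sphere, $-1/6$ on the projective plane, $0$ on the Klein bottle, and $(g-1)/3$ on the orientable surface of genus $g$.

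With Euclidean weights the limit is $-a$, which also depends on the cone angles. Suppose that $g\ge2$ and all cone angles exceed $2\pi$. A cone of angle $2\pi\rho$ contributes $(\rho-1)(1+1/\rho)/12$ to $-a$, and Gauss-Bonnet gives $\sum(\rho-1)=2g-2$. The limit therefore lies between $(g-1)/6$ and $(g-1)/3$. It is exactly $(g-1)/4$ when all cone angles are $4\pi$.

In both cases complexity *increases* with genus at large $\nu$. Windings are not responsible: Appendix B shows that, with probability tending to one, no sample in the data set winds.

#### 2. Non-orientable and open manifolds

A boundary lowers $I_d/\ln N$ by $(3\sqrt\pi/8)P\sqrt\ell$ at leading order. This depends on the length of the boundary and not on its number of components.

Now take Euclidean weights on a single square. The Klein bottle and the torus have the same $P$ and $a$, as do the Möbius strip and the cylinder. Within each pair, only the determinant differs. The twist makes each odd transverse mode, of frequency $\omega$, antiperiodic along the other direction. By Poisson summation, this raises $\ln\det{}'\Delta$ by

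$$\int_0^\infty e^{-\omega^2t}\sum_{j\in\mathbb Z}(-1)^je^{-\pi^2j^2t}\,\frac{dt}t=2\ln\coth\frac\omega2 .$$

Hence, as $\nu\to\infty$,

$$J_{\rm Klein}-J_{\rm torus}\to2\sum_{j\ge1}\ln\coth\pi j\approx0.0075,$$

$$J_{\text{Möbius}}-J_{\rm cylinder}\to2\sum_{j\ge1,\ j\ {\rm odd}}\ln\coth\frac{\pi j}2\approx0.173 .$$

These formulas reproduce the ordering Klein $\approx$ torus $>$ Möbius $>$ cylinder reported in Ref. [1]. They also show that the first equality is only approximate, with a very small difference.

#### 3. Across the BKT transition

We now use Euclidean weights and keep $T$ and $N_r$ fixed. Let $G_L(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$, and let $G$ be the corresponding function on $\mathbb Z^2$. Define

$$B_L=\frac1N\sum_{x,y}G_L(x,y)^2,\qquad B(T)=\sum_{x\in\mathbb Z^2}G(0,x)^2 .$$

The function $G$ decays exponentially for $T>T_{\rm BKT}$, while $G(0,x)\ge1/(8|x|)$ for $T\le T_{\rm BKT}$ [13]. Thus $B(T)$ is finite exactly above the transition.

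**Theorem 2.** *For every $T$, $\Sigma$ and $L$, the ratio $I_d/\sqrt{N/B_L}$ lies between two positive constants depending only on $N_r$. Moreover,*

$$\lim_{L\to\infty}\frac{I_d}{\sqrt N}=\frac{2\sqrt2}{\mathfrak g\sqrt{B(T)}},\tag{15}$$

*where $\mathfrak g$ is the mean gap between the two largest of $N_r-1$ independent standard Gaussians. The limit is zero exactly when $T\le T_{\rm BKT}$.*

The proof is in Appendix C. It follows that $K_{\rm topo}/I_d\to0$ on every surface for all $T>T_{\rm BKT}$. This is the merging of curves anticipated in Ref. [1], established at leading order. In contrast, (13) gives a nonzero limit of $K_{\rm topo}/I_d$ at low temperature, for all large $\nu$, unless $(P,a,\det{}'\Delta)$ coincides with its value on the square torus.

## IV. Discussion and conclusions

The estimator resolves spin waves up to an eigenvalue $s\simeq4\pi\ln\nu$. The logarithm of the sample size needed to do so is the quantity $h$, which contains a conformal anomaly. This is how the Euler characteristic reaches the data. The resulting complexity is linear in homology, as Ref. [1] proposed, but it grows with both system size and sample size.

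Two limitations remain. First, Theorem 1 requires $T\ln N\to0$. At fixed temperature in the BKT phase we prove only Theorem 2. Convergence of the spin field at fixed low temperature has been announced for Dirichlet boundary conditions [14]. Extending (14) would require its analogue on general surfaces, together with a replacement for Step 3.

Second, the topological term grows very slowly. For $T=0.1$, $L=48$ and $N_r=5\times10^4$, one has $\ell\approx9.7$. Equation (6) then gives $I_d\approx120$ on the torus, consistent with the value above 100 quoted in Ref. [1]. At such sizes, however, the determinant and the neglected finite-size terms compete with $\ln\ell$. Reference [1] finds higher genus below the torus and the projective plane slightly above it, opposite to the asymptotic signs in (14). We do not claim to account for those two finite-size observations.

## Appendix A: Lattice Green function

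Let $\mathcal H$ be the space of real lattice functions with $\sum w_xv_x=0$, normed by $\|v\|^2=\sum_e(\nabla_ev)^2$. Define the operator $\mathcal C$ by

$$(v,\mathcal Cv)=\|v\|_w^2:=\sum_xw_xv_x^2 .$$

Let $e_k$ be its orthonormal eigenvectors, with decreasing eigenvalues $1/\Lambda_k^L$, taken to be zero for $k\ge N$. Put $C(x,y)=\sum_ke_k(x)e_k(y)$. We claim that

$$\max_xC(x,x)\le c\ln N,\qquad{\rm Tr}\,\mathcal C\sim\frac{\ln N}{4\pi},\qquad\sum_{k\ge1}\Big(\frac1{\Lambda_k^L}-\frac1{\Lambda_k}\Big)^2\to0.\tag{A1}$$

Let $H_t$ be the heat kernel of $N$ times the graph Laplacian, relative to the uniform probability measure. The Nash and Poincaré inequalities on the finitely many squares give

$$|H_t-1|\le c\min(N,1/t)\,e^{-t/c}.$$

Interpolation with $\|H_t(x,\cdot)-1\|_1\le2$ bounds the $L^q$ norm by $ct^{1/q-1}e^{-t/c}$, which is integrable in $t$ for every $q<\infty$. The local limit theorem of Ref. [7] states that $H_t$ converges to the continuum heat kernel for $t>0$, away from the vertices of the tiling.

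Consequently the Green function $\mathcal G=\int_0^\infty(H_t-1)dt$, extended as a constant on cells, converges in every $L^q(\Sigma\times\Sigma)$. Its rows are bounded in every $L^q$, and $\mathcal G(x,x)\le c\ln N$. At a fixed interior point of a square, comparison with the walk on $\mathbb Z^2$ at short times gives $\mathcal G(x,x)=\ln N/4\pi+O(1)$.

The kernel $C$ is $\mathcal G$ with its $w$-average subtracted in each variable. Since $w\in L^p$, Hölder's inequality shows that $C-\mathcal G$ is bounded and that $C$ converges in $L^2(w\otimes w)$. The first two claims follow, using ${\rm Tr}\,\mathcal C=\sum_xw_xC(x,x)$.

The Dirichlet form is conformally invariant, so the limit of $C$ is the kernel of $\Delta^{-1}$ on the mean-zero subspace of $L^2(w)$. The Hoffman-Wielandt inequality gives the third claim.

## Appendix B: Proof of Lemma 1

Choose $\delta\to0$ with $\delta^2/[T\ln(N/T)]\to\infty$. Call a probability negligible if it is smaller than every power of $T/N$.

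*Vortices.* We use Ginibre's inequality [15]: expectations of $\cos(\sum_xn_x\theta_x)$, with integer $n_x$, are nonnegative and increase with ferromagnetic couplings and aligned fields.

Vary the coupling $t\in[0,1/T]$ of one edge. Removing all other edges shows that $\partial_t\ln Z\ge\partial_t\ln I_0(t)$, where $I_0$ is the modified Bessel function. Therefore

$$\langle e^{(1-\cos\nabla_e\theta)/T}\rangle=e^{1/T}\frac{Z(0)}{Z(1/T)}\le\frac{e^{1/T}}{I_0(1/T)}\le\frac c{\sqrt T}.$$

By a union bound, all principal angle differences are at most $\delta$, except with negligible probability. On that event they sum to zero around each plaquette. They can thus be written uniquely as $\omega+\nabla v$, with $v\in\mathcal H$ and $\omega$ a discrete harmonic form with periods in $2\pi\mathbb Z$. For each $\omega$, the variables $v$ and the global angle parametrize the configurations with the same constant Jacobian.

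*Windings.* Let $V$ be the $C^2$ function equal to $1-\cos u$ on $[-\delta,\delta]$, with $V''=\cos\delta$ elsewhere. The weight of sector $\omega$ is at most

$$Z_\omega=\int_{\mathcal H}e^{-\sum_eV(\omega_e+\nabla_ev)/T}dv .$$

We use the convexity argument familiar from surface tensions [16]. The function $V(u)-\frac12u^2\cos\delta$ is convex, and $\omega$ is orthogonal to gradients. By Prékopa's theorem, $Z_\omega e^{\|\omega\|^2\cos\delta/2T}$ is log-concave in $\omega$. It is also even, so it is at most $Z_0$.

Each cycle in a fixed basis of real homology has at least $L/c$ homologous lattice copies of length at most $cL$, using each edge at most $c$ times. Cauchy-Schwarz gives $\|\omega\|^2\ge|\mathbf n|^2/c$, where $\mathbf n$ is the vector of winding numbers. Thus

$$\sum_{\omega\ne0}Z_\omega\le ce^{-1/(cT)}Z_0,$$

and the prefactor is negligible.

*The comparison law.* Set $\theta=\varphi+\sqrt T\,\phi$, where $\varphi$ is uniform and $\phi\in\mathcal H$ is independent with density proportional to $e^{-\sum V(\sqrt T\nabla\phi)/T}$. The Hessian of this potential lies between $\cos\delta$ and $1$.

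Caffarelli's theorem [17] states that the optimal transport map from $e^{-U_1}$ to $e^{-U_2}$ is $\sqrt{A_1/A_2}$-Lipschitz if $\nabla^2U_1\le A_1$ and $\nabla^2U_2\ge A_2>0$. Apply it in both directions between the standard Gaussian $g=\sum\xi_ke_k$ and $\phi$. The symmetric Jacobian of the map lies between $1$ and $(\cos\delta)^{-1/2}$. Hence

$$\phi=g+\mathcal R(g),\qquad\mathcal R\text{ odd and }\delta^2\text{-Lipschitz}.\tag{B1}$$

In particular, $\phi$ satisfies Gaussian concentration and a Poincaré inequality with bounded constants. The probability that some $\sqrt T|\nabla_e\phi|$ exceeds $\delta$ is negligible. So the comparison law and the Gibbs measure are at negligible total variation distance.

Both laws are rotation invariant, which gives $\mathbb P(r_1\le r)\le cN_rr$. Since $r_2\le2$, both satisfy $\mathbb E\ln^2\mu\le c\ln^2N_r$. By Cauchy-Schwarz, the replacement changes $\mathbb E\ln\mu$ by $o(1/\ln N)$.

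*The distance.* Put

$$v=\phi-\phi',\qquad W=\sum_xw_xe^{i\sqrt Tv_x},\qquad\psi=\varphi-\varphi'+\arg W .$$

Then $d^2=2-2|W|\cos\psi$, which is the identity in Lemma 1. Next write

$$D_1:=\frac{1-|W|^2}T=\|v\|_w^2+\mathcal F,\qquad\mathcal F=\sum_{x,y}w_xw_y\,\varrho(v_x-v_y),$$

where $\varrho(u)=(1-\cos\sqrt Tu)/T-u^2/2$. We have $|\varrho|\le Tu^4$ and $|\varrho''|\le Tu^2$. By (A1) and (B1), $\mathbb E(v_x-v_y)^4\le c\ln^2N$. Thus $\mathbb E\mathcal F=o(\ln N)$.

Since $\mathcal F$ is even, its gradient has mean zero. Two applications of the Poincaré inequality give ${\rm Var}\,\mathcal F\le c\,\mathbb E\|\nabla^2\mathcal F\|_{\rm HS}^2$. Let $l_{xy}\in\mathcal H$ represent the functional $v\mapsto v_x-v_y$, so that $\sum w_xw_y\,l_{xy}\otimes l_{xy}=2\mathcal C$. Expanding the squared norm gives

$${\rm Var}\,\mathcal F\le c(T\ln N)^2\sum w_xw_yw_{x'}w_{y'}(l_{xy},l_{x'y'})^2=4c(T\ln N)^2\|\mathcal C\|_{\rm HS}^2\to0 .$$

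Now compare $v$ with $v^0=g-g'$. The gradient in $g$ of $\|v\|_w^2-\|v^0\|_w^2$ is

$$2(\nabla\mathcal R)\,\mathcal Cv+2\mathcal C(v-v^0),$$

and the gradient in $g'$ is analogous. By (B1), each coordinate of $v-v^0$ in the basis $e_k$ has second moment $O(\delta^4)$. The Gaussian Poincaré inequality therefore bounds the variance of the difference by $c\delta^4\|\mathcal C\|_{\rm HS}^2\to0$. The same coordinate bound gives $\mathbb E\|v\|_w^2\sim2\,{\rm Tr}\,\mathcal C$.

Finally, $\|v^0\|_w^2=\sum_k(\xi_k-\xi_k')^2/\Lambda_k^L$. By (A1), $m_1=\mathbb ED_1\sim\ln N/2\pi$ and $D_1-m_1\to Y$ in $L^2$. Set $m=2(1-\sqrt{1-Tm_1})/T\sim m_1$. Then

$$D-m=\frac{2(D_1-m_1)}{|W|+\sqrt{1-Tm_1}} .$$

The denominator is bounded below and tends to $2$ in probability. This proves Lemma 1. ∎

## Appendix C: Proof of Theorem 2

Let $z_x=e^{i\theta_x}$. The Gaussian inequality for plane rotators [18] bounds $\langle\prod_{i=1}^{2k}\cos\theta_{x_i}\rangle$ by the sum over pairings of products of $G_L/2$. Expand the cosines into exponentials, all of which have nonnegative expectation. For any choice of conjugations, we get

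$$0\le\Big\langle\prod_{i=1}^{2k}z_{x_i}^{\pm1}\Big\rangle\le2^k\sum_{\rm pairings}\prod G_L.\tag{C1}$$

*Two-sided bound.* Label the samples $0,\dots,n$, and put

$$W_j=\frac1N\sum_xz_x^{(0)}\bar z_x^{(j)},\qquad q_j={\rm Re}\,W_j .$$

Then $d^2=2(1-q_j)$ and $2\,\mathbb Eq_j^2=\mathbb E|W_j|^2=B_L/N\le1$. By (C1), $\mathbb E|W_j|^4\le144(B_L/N)^2$.

Let $\mathcal D$ be the gap between the two largest $q_j$. Then

$$\ln\mu\ge\frac{\mathcal D}4,\qquad\Big|\mathbb E\ln\mu-\frac{\mathbb E\mathcal D}2\Big|\le n\,\mathbb E|\ln(1-q_1)+q_1|\le\frac{cnB_L}N.\tag{C2}$$

The last step follows by averaging over the uniform phase of $W_1$.

Given sample $0$, the $q_j$ are independent and symmetric, with distribution function $\mathsf F$. Therefore

$$\mathbb E\mathcal D=\mathbb E\int n\,\mathsf F^{n-1}(1-\mathsf F)\,dq\ge n2^{-n}\,\mathbb E|q_1|\ge n2^{-n}\frac{(\mathbb Eq_1^2)^{3/2}}{(\mathbb Eq_1^4)^{1/2}} .$$

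Also $\mathbb E\mathcal D\le n\,\mathbb E|q_1|$. Together with (C2), these bounds prove the first assertion.

*The case $T\le T_{\rm BKT}$.* By Ginibre's inequality, $G_L$ dominates the correlation in any free box contained in a square. Hence $\liminf B_L\ge B(T)=\infty$, which proves (15).

*The case $T>T_{\rm BKT}$.* The Lieb-Rivasseau inequality [19] states that

$$G_L(x,y)\le\sum_{u\in\partial A}G_A^{\rm free}(x,u)\,G_L(u,y)$$

for a box $A$ containing $x$ but not $y$. By exponential decay, the coefficients sum to less than one for a fixed large box. Ginibre's inequality gives the same for boxes cut by a straight boundary.

We iterate until the box approaches $y$ or a vertex of the tiling, and then exchange $x$ and $y$. With $d_x$ the lattice distance from $x$ to the nearest such vertex, this gives

$$G_L(x,y)\le ce^{-{\rm dist}(x,y)/c}+ce^{-(d_x+d_y)/c}.\tag{C3}$$

In particular, the row sums of $G_L$ are bounded.

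Consider a joint moment of the $\sqrt NW_j$ and their conjugates. By rotation invariance, it vanishes unless $W_j$ and $\bar W_j$ occur equally often, say $k_j$ times. Put $k=\sum k_j$. The moment is $N^{-k}$ times a sum over $2k$ sites of one correlation for sample $0$ and one for each other sample.

By (C1), the summand is bounded by a sum over two pairings of these sites, the second of which respects the sample labels. If the pairings differ, their union has fewer than $k$ cycles. Each cycle sums to $O(N)$, so these terms contribute $O(1/N)$.

If the pairings agree, (C3) shows that pairs of diameter greater than $R_1$ contribute an amount that vanishes as $R_1\to\infty$. For fixed $R_2$, terms in which a pair lies within $R_2$ of another pair, or of a side of a square, contribute $o(1)$. Only well-separated pairs, each belonging to one label $j$, remain.

Surround these pairs by disjoint boxes. Ginibre's inequality places each correlation between the products computed with free and with aligned boundary conditions. Both have the same limit as $R_2\to\infty$, because the translation-invariant equilibrium state of the planar XY model is unique [20]. A pair of opposite charges then contributes $G^2$, and a pair of equal charges contributes zero.

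Letting $L$, $R_2$ and $R_1$ tend to infinity in this order, the moment tends to $\prod_jk_j!\,B^{k_j}$. These are the moments of independent complex Gaussians. Thus the $\sqrt Nq_j$ converge, with all moments, to independent real Gaussians of variance $B/2$, and $B_L\to B$. Equation (C2) now gives

$$\sqrt N\,\mathbb E\ln\mu\to\tfrac12\,\mathfrak g\sqrt{B/2},$$

which is (15). ∎
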